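\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calI}{\mathcal I}
\newcommand{\calG}{\mathcal G}
\newcommand{\dotT}{\dot T^*}
\newcommand{\rpos}{\mathrm{pos}}
\newcommand{\rneg}{\mathrm{neg}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
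\renewcommand{\theassumption}{\Alph{assumption}}

\title[Parameter wavefront sets from energy estimates]{Parameter wavefront sets of Cauchy evolution from energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Strohmaier has shown that the Cauchy evolution of a normally hyperbolic operator, taken along a non-degenerate finite-dimensional family of Lorentzian metrics, is a distribution in the parameters with values in the smoothing operators. Its wavefront set consists exactly of the integrals of the metric variation along null geodesics. We give a short proof of this theorem in its full generality, including the statement for each characteristic sheet. The proof uses the pseudodifferential calculus and the energy inequality, and needs no Fourier integral operators, Lagrangian distributions or fundamental solutions. Its main point is that the parameter derivatives, once corrected by quantisations of the ray integrals, can be applied to a half-wave evolution any number of times without loss of regularity.
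\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $P$ be a normally hyperbolic operator on a vector bundle over a globally hyperbolic spacetime. Singularities of solutions of $Pu=0$ travel along null geodesics, and the two halves of the light cone split the Cauchy evolution, up to a smoothing error, into two Fourier integral operators \cite{DH}. This splitting lies behind the microlocal description of Hadamard states \cite{Radzikowski}. It can also be obtained by a pseudodifferential factorisation of $P$; see \cite{Junker,GW} and, for bundles, \cite{GMW}.

Strohmaier \cite{S26} recently determined the singularities of the Cauchy evolution as a function of the metric. His proof, which extends \cite[Appendix C]{S25}, describes the Pauli--Jordan propagator globally as a Lagrangian distribution in the spacetime and parameter variables together. Our aim is to prove the same theorem without any description of a Schwartz kernel.

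We begin with the setting of \cite{S26}. Let $M=\R_t\times\Sigma$ with $\Sigma$ a closed manifold, and let $B\subset\R^N$ be open. Let $g_b$, $b\in B$, be a smooth family of globally hyperbolic metrics of signature $(+,-,\ldots,-)$, each of which has $t$ as a Cauchy temporal function. On a complex vector bundle $E\to M$ of finite positive rank we are given second-order differential operators $P_b$ with principal symbols $-g_b^{-1}(\xi,\xi)\Id$. Their coefficients are smooth on $B\times M$, and the lower-order terms are arbitrary. Fix an interval $I=[t_-,t_+]$ and put $\Sigma_\pm=\{t_\pm\}\times\Sigma$. Only the slab $I\times\Sigma$ will matter, so we need no condition on the support of the variation.

The Cauchy data of a section $u$ on a level set of $t$ are $(u,\nabla_{n_b}u)$. Here $\nabla$ is a fixed connection on $E$ and $n_b$ is the future unit normal for $g_b$. We measure them in the spaces
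\[
 \calH^r=H^{r+\frac12}\oplus H^{r-\frac12},\qquad r\in\R.
\]
The Cauchy evolution $U_b$ takes the data on $\Sigma_-$ of a solution of $P_bu=0$ to its data on $\Sigma_+$. Its Schwartz kernel is denoted by $K_U$, and the homomorphism bundle over $\Sigma_+\times\Sigma_-$ in which this kernel takes values by $\calF$.

The nonzero null covectors form two sheets, the past-directed one labelled $\sigma=\rpos$ and the future-directed one labelled $\sigma=\rneg$. Each $\rho\in\dotT\Sigma_-=T^*\Sigma_-\setminus0$ is the restriction of exactly one future-directed null covector $\xi$. Let $\gamma_{b,\rho}$ be the affinely parametrised geodesic of $g_b$ from $\Sigma_-$ to $\Sigma_+$ with initial velocity $\xi^\sharp$. Define $A_{b,\rho}\in T_b^*B=\R^N$ by
\begin{equation}\label{eq:A}
 (A_{b,\rho})_j=\frac12\int_{\gamma_{b,\rho}}
 (\partial_{b_j}g_b)(\dot\gamma_{b,\rho},\dot\gamma_{b,\rho})\,\der r,
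\end{equation}
and, with $b$ ranging over $B$ and $\rho$ over $\dotT\Sigma_-$, set
\[
 \Gamma_\rneg=\{(b,A_{b,\rho})\},\qquad
 \Gamma_\rpos=\{(b,-A_{b,\rho})\}.
\]

\begin{assumption}\label{ass:A}
None of the covectors $A_{b,\rho}$, $b\in B$, $\rho\in\dotT\Sigma_-$, is zero.
\end{assumption}

By \emph{microlocal Cauchy projections} we mean two smooth families $\Pi_b^\rpos,\Pi_b^\rneg$ of classical pseudodifferential matrices on $\Sigma_-$ which select the sheets to all orders, in the following sense. Their sum differs from the identity by a kernel that is jointly smooth in $b$ and the spatial variables. Moreover, for each fixed $b$ and each distributional Cauchy datum $f$, the solution with initial data $\Pi_b^\sigma f$ has its wavefront set over $t_-<t<t_+$ in the sheet $\sigma$. The projections of \cite[Section 3]{S26} are of this kind.

\begin{theorem}[{Exact parameter wavefront sets, \cite[Theorem 1]{S26}}]\label{thm:main}
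Under Assumption~\ref{ass:A} the following hold for all $r,s\in\R$:
\begin{gather*}
 K_U\in\calD'(B;C^\infty(\Sigma_+\times\Sigma_-;\calF)),\qquad
 U\in\calD'(B;\calL(\calH^r(\Sigma_-),\calH^s(\Sigma_+))),\\
 \WF_{\calL(\calH^r,\calH^s)}(U)=\Gamma_\rpos\cup\Gamma_\rneg.
\end{gather*}
Microlocal Cauchy projections exist. Modulo jointly smooth kernels they are unique, they are idempotent and they annihilate each other. For any choice of them, the operators $U_b^\sigma=U_b\Pi_b^\sigma$ add up to $U_b$ modulo a jointly smooth kernel, and
\[
 \WF_{\calL(\calH^r,\calH^s)}(U^\sigma)=\Gamma_\sigma,\qquad
 \sigma\in\{\rpos,\rneg\}.
\]
\end{theorem}

The proof runs as follows. The usual factorisation reduces $U^\sigma$ to the evolution $W$ of a first-order equation. Differentiating $W$ in $b_j$ costs one Sobolev derivative. We remove this loss by passing to
\[
 Z_j=-\rmi\partial_{b_j}-Q_j,
\]
where $Q_j$ is a first-order pseudodifferential operator whose principal symbol is the ray integral. One commutator and the energy inequality show that every $Z_{j_1}\cdots Z_{j_k}W$ is bounded on each Sobolev space (Lemma~\ref{lem:noloss}). Integration by parts in $b$ then gives the single estimate
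\begin{equation}\label{eq:main}
 \Big\|\int\varphi(b)e^{-\rmi b\cdot\zeta}U_b^\sigma\,\der b\Big\|_{\calH^r\to\calH^{r+k}}
 \le C\langle\zeta\rangle^{-k}\|\varphi\|_{C^{2k}}
\end{equation}
away from $\Gamma_\sigma$. It contains both the smoothing property and the upper bound for the wavefront set. The lower bound follows by testing on oscillating sections.

This replaces the joint Lagrangian, the global parametrix with its Maslov and half-density factors, the Borel and Volterra corrections, and the passage from kernel wavefront sets to operator-valued ones in \cite[Sections 3--4 and Appendix A]{S26}. We use no result of \cite{S25,S26}. In return, we do not recover the separate theorem on the Lagrangian structure of the propagator \cite[Theorem 5]{S26}, and we do not discuss the Dirac equation.

The individual techniques are well known. The factorisation is the one in \cite[Section 23.2]{H3}, \cite{Junker,GW} and \cite[Proposition 5.2]{GMW}. The transport equation for $Q_j$ is an inhomogeneous version of the one in Egorov's theorem \cite[Chapter VIII]{Taylor}. Lemma~\ref{lem:noloss} is an instance of iterated regularity, the idea behind \cite[Definition 25.1.1]{H4} and the test modules of \cite[Section 6]{HMV}. The regularising effect of averaging a propagator over perturbations was used for semiclassical eigenfunctions in \cite{ET} and, with metric perturbations, in \cite{CJT}. Our contribution is to show that these elementary tools suffice for Theorem~\ref{thm:main}.

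Section~\ref{sec:halfwave} introduces the half-wave evolutions and the operators $Z_j$. Section~\ref{sec:WF} proves the two inclusions and the theorem. The standard reduction to half-wave evolutions is carried out in Appendix~\ref{app:split}.

\subsection{Notations and Conventions}

We put $D_t=-\rmi\partial_t$, $D_j=-\rmi\partial_{b_j}$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The sheet opposite to $\sigma$ is $\bar\sigma$. Points of $T^*\Sigma$ are written $(x,\eta)$, and $\{p,q\}=\partial_\eta p\cdot\partial_xq-\partial_xp\cdot\partial_\eta q$. Parallel transport for $\nabla$ along the $t$-lines identifies $E$ with the pullback of a bundle on $\Sigma$, so that $\nabla_{\partial_t}=\partial_t$. Norms and inner products refer to fixed metrics on $\Sigma$ and on this bundle. Inner products are linear in the second argument.

For a family $V_b$ and $\varphi\in C_0^\infty(B)$ we write $V(\varphi)=\int\varphi(b)V_b\,\der b$, defined first on smooth data. A point $(b_0,\zeta_0)$ with $\zeta_0\ne0$ lies outside $\WF_{\calL(\calH^r,\calH^s)}(V)$ if, for some $\chi\in C^\infty_0(B)$ equal to one near $b_0$, the norm $\|V(\chi e^{-\rmi b\cdot\zeta})\|_{\calH^r\to\calH^s}$ decays rapidly in a conic neighbourhood of $\zeta_0$.

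The class $S^m$ consists of the symbols of order $m$ and type $(1,0)$ on $T^*\Sigma$ that depend smoothly on $b$, or on $(b,t)\in B\times I$. This means that all parameter derivatives obey the symbol estimates locally uniformly. The corresponding families of operators, or of matrices of operators, form $\Psi^m$. A family is \emph{classical} if its local symbols have homogeneous expansions in these classes. Thus $\Psi^{-\infty}$ consists of the families with jointly smooth kernels, and $\equiv$ denotes equality modulo $\Psi^{-\infty}$.

We rely on two groups of textbook facts.

\emph{The calculus} \cite[Section 18.1]{H3}. We use composition, adjoints, Sobolev continuity, elliptic parametrices and asymptotic sums. We fix a linear quantisation $\Op$ of scalar symbols, independent of the parameters, with $\Op(1)=\Id$. The bilinear map
\begin{equation}\label{eq:product}
 S^m\times S^{m'}\longrightarrow\Psi^{m+m'-1},\qquad
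 (p,q)\longmapsto\Op(pq)-\Op(p)\Op(q)
\end{equation}
is continuous. If $X\in\Psi^1$ is classical with scalar principal symbol $p$, then $[X,\Psi^m]\subset\Psi^m$. If $X'$ is another such operator, with principal symbol $q$, then $[X,X']$ has principal symbol $-\rmi\{p,q\}$. Finally, let $a$ be a smooth section supported in a chart, let $\eta_0\ne0$, and put $w_\mu=e^{\rmi\mu x\cdot\eta_0}a$. As $\mu\to\infty$,
\begin{equation}\label{eq:testing}
 \|w_\mu\|_{H^s}=O(\mu^s)\quad(s\in\R),\qquad
 \|Xw_\mu-\mu p(x,\eta_0)w_\mu\|_{L^2}=O(1),
\end{equation}
locally uniformly in the parameters.

\emph{Energy estimates} \cite[Chapter IV, Sections 2--3]{Taylor}. The Cauchy evolution $U_b(t)$ of $P_b$ from $t_-$ to $t$ is an isomorphism of every $\calH^r$. It and its inverse are bounded locally uniformly on $B\times I$. If $\Lambda\in\Psi^1$ has real scalar principal symbol, then the Cauchy problem for $D_t-\Lambda$ is well posed in every $H^s$ from any initial time $t_0\in I$, and
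\begin{equation}\label{eq:energy}
 \sup_{t\in I}\|v(t)\|_{H^s}\le
 C\Big(\|v(t_0)\|_{H^s}+\sup_{t\in I}\|(D_t-\Lambda)v(t)\|_{H^s}\Big),
\end{equation}
with $C$ locally uniform in $b$.

\section{Parameter-dependent half-wave evolutions}\label{sec:halfwave}

Put $\nu=g_b^{-1}(\der t,\der t)^{1/2}$. Because $\der t$ is timelike, for $\xi=\omega\,\der t+\eta$ with $\eta\neq0$ we have
\begin{equation}\label{eq:roots}
 H_b:=\tfrac12g_b^{-1}(\xi,\xi)
 =\tfrac12\nu^2(\omega-\lambda^\rpos)(\omega-\lambda^\rneg),
 \qquad\lambda^\rpos<\lambda^\rneg.
\end{equation}
The roots $\lambda^\sigma(b,t,x,\eta)$ are real, smooth and homogeneous of degree one in $\eta$. Since $\der t(\xi^\sharp)=\partial_\omega H_b$ is positive at the larger root and negative at the smaller one, the sheet $\sigma$ is $\{\omega=\lambda^\sigma\}$.

Call a family of operators \emph{moderate} if for each $k$ there is an $m$ such that, for all $s$, it is a $C^k$ function of the parameters with values in $\calL(H^s,H^{s-m})$. The moderate families form an algebra which contains every $\Psi^m$ and in which the Leibniz rule holds. In this algebra $\Psi^{-\infty}$ is a two-sided ideal, since it consists of the families that are smooth with values in every $\calL(H^r,H^s)$.

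\begin{proposition}\label{prop:split}
There are classical families $\Lambda^\sigma\in\Psi^1$ with principal symbols $\lambda^\sigma\Id$, and pseudodifferential families
\[
 J_\pm^\sigma:H^{r+\frac12}\to\calH^r,\qquad R_\pm^\sigma:\calH^r\to H^{r+\frac12},
\]
smooth in $b$ in operator norm for every $r$, with the following properties.
\begin{enumerate}
\item The solution $W^\sigma$ of $D_tW^\sigma=\Lambda^\sigma W^\sigma$, $W^\sigma(t_-)=\Id$, is moderate, and so is $U$.
\item Microlocal Cauchy projections exist. Any such pair satisfies $\Pi^\sigma\equiv J_-^\sigma R_-^\sigma$, $(\Pi^\sigma)^2\equiv\Pi^\sigma$ and $\Pi^\sigma\Pi^{\bar\sigma}\equiv0$.
\item We have $U\equiv U^\rpos+U^\rneg$ and
\begin{equation}\label{eq:split}
 U^\sigma\equiv J_+^\sigma W^\sigma(t_+)R_-^\sigma,\qquad
 R_+^\sigma UJ_-^\sigma\equiv R_+^\sigma U^\sigma J_-^\sigma\equiv W^\sigma(t_+).
\end{equation}
\end{enumerate}
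\end{proposition}

This is the familiar factorisation with a parameter carried along, and we prove it in Appendix~\ref{app:split}. We now fix a sheet and omit the superscript $\sigma$ from $\lambda$, $\Lambda$, $W$, $J_\pm$ and $R_\pm$.

\subsection{Ray integrals and commutators}

For $j=1,\ldots,N$ let $q_j(b,t,x,\eta)$ solve
\begin{equation}\label{eq:transport}
 \partial_tq_j-\{\lambda,q_j\}=\partial_{b_j}\lambda,\qquad q_j|_{t=t_-}=0.
\end{equation}
The characteristics $\dot x=-\partial_\eta\lambda$, $\dot\eta=\partial_x\lambda$ exist in $\dotT\Sigma$ on all of $I$, by homogeneity and compactness of $\Sigma$. Hence $q=(q_1,\ldots,q_N)$ is real, smooth for $\eta\ne0$ and homogeneous of degree one.

\begin{lemma}\label{lem:ray}
$\Gamma_\sigma=\{(b,q(b,t_+,x,\eta)):b\in B,\ (x,\eta)\in\dotT\Sigma\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots}, $H_b=\kappa\,(\omega-\lambda)$ with $\kappa\ne0$ on the sheet. There Hamilton's equations read
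\[
 \frac{\der t}{\der r}=\kappa,\qquad
 \frac{\der x}{\der r}=-\kappa\,\partial_\eta\lambda,\qquad
 \frac{\der\eta}{\der r}=\kappa\,\partial_x\lambda.
\]
So the characteristics of \eqref{eq:transport} are the null bicharacteristics on the sheet, parametrised by $t$. Their projections $\gamma(r)$ are geodesics with velocity $\xi^\sharp$, and along them
\[
 \kappa\,\partial_{b_j}\lambda=-\partial_{b_j}H_b
 =\tfrac12(\partial_{b_j}g_b)(\xi^\sharp,\xi^\sharp).
\]
At the endpoint of the characteristic issuing from $\rho\in\dotT\Sigma_-$ we therefore have
\[
 q_j=\int_{t_-}^{t_+}\partial_{b_j}\lambda\,\der t
 =\frac12\int_{r(t_-)}^{r(t_+)}(\partial_{b_j}g_b)(\xi^\sharp,\xi^\sharp)\,\der r.
\]
On the future-directed sheet this says $q=A_{b,\rho}$. On the past-directed sheet the substitution $(r,\xi)\mapsto(-r,-\xi)$ gives $q=-A_{b,-\rho}$. The flow from $t_-$ to $t_+$ is a bijection of $\dotT\Sigma$, and the lemma follows.
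\end{proof}

Fix a real smooth function $\theta$ on $T^*\Sigma$ that vanishes near the zero section and equals one for $|\eta|\ge1$. Put
\[
 p_j=\theta q_j,\qquad Q_j=\Op(p_j),\qquad Z_j=D_j-Q_j.
\]
The operator $Z_j$ acts on smooth sections over $B\times I\times\Sigma$, and on moderate families by $Z_jV=(D_jV)-Q_jV$. For a sequence $\bj=(j_1,\ldots,j_k)$ of length $|\bj|=k\geq0$ write $Z_\bj=Z_{j_1}\cdots Z_{j_k}$.

\begin{lemma}\label{lem:noloss}
For every $\bj$ and $s$, the family $Z_\bj W$ is bounded on $H^s$, locally uniformly on $B\times I$.
\end{lemma}

\begin{proof}
Let $L=D_t-\Lambda$. The commutator
\[
 [L,Z_j]=\rmi\,\partial_tQ_j-\rmi\,\partial_{b_j}\Lambda+[\Lambda,Q_j]
\]
belongs to $\Psi^0$, because its symbol of order one vanishes by \eqref{eq:transport}. For $X\in\Psi^0$ we also have $[Z_j,X]=(D_jX)-[Q_j,X]\in\Psi^0$, because $q_j$ is scalar.

Let $f$ be a smooth section over $\Sigma$ and put $v=Wf$, so that $Lv=0$. From $LZ_jZ_\bj v=Z_jLZ_\bj v+[L,Z_j]Z_\bj v$ and these two facts we obtain, by induction on $|\bj|$,
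\[
 LZ_\bj v=\sum_{|\bk|<|\bj|}X_{\bj\bk}Z_\bk v,
\]
with $X_{\bj\bk}\in\Psi^0$ independent of $f$. At $t=t_-$ the $Q_j$ vanish and $v=f$ does not depend on $b$. Hence $Z_\bj v|_{t=t_-}=0$ for $|\bj|\ge1$. The energy inequality \eqref{eq:energy} and a second induction give $\|Z_\bj v(t)\|_{H^s}\le C\|f\|_{H^s}$.
\end{proof}

\section{Sobolev-valued wavefront sets}\label{sec:WF}

In this section Assumption~\ref{ass:A} is in force, and $W,q,p,Q_j,Z_j$ are evaluated at $t=t_+$. We first prove the upper bound.

\begin{proposition}\label{prop:upper}
Let $B_0\subset B$ be compact and let $\Omega\subset\R^N$ be a closed cone, possibly $\{0\}$, such that $B_0\times\Omega$ does not meet $\Gamma_\sigma$. For each $r\in\R$ and each integer $k\ge0$ there is a constant $C$ such that \eqref{eq:main} holds for all $\zeta\in\Omega$ and all smooth $\varphi$ supported in $B_0$.
\end{proposition}

\begin{proof}
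Throughout, $b\in B_0$ and $\zeta\in\Omega$. Extend $q$ continuously by zero to $\eta=0$. By Lemma~\ref{lem:ray}, $q-\zeta$ has no zero on the compact set $|\eta|+|\zeta|=1$. Homogeneity and the boundedness of $p-q$ give
\begin{equation}\label{eq:elliptic}
 \langle p-\zeta\rangle\ge c\,(\langle\eta\rangle+\langle\zeta\rangle),\qquad c>0.
\end{equation}
Define
\[
 e_0=\langle p-\zeta\rangle^{-2},\qquad e_j=(p_j-\zeta_j)\,e_0,
 \qquad\text{so that}\qquad e_0+\sum_{j=1}^Ne_j(p_j-\zeta_j)=1.
\]
Each of $e_0,\ldots,e_N$ is a symbol of order at most $-1$ on $\R^N$, evaluated at $p-\zeta$. The chain rule and \eqref{eq:elliptic} therefore yield
\[
 |\partial_{b,x}^\alpha\partial_\eta^\beta e_j|
 \le C\sum_{l\le|\alpha|+|\beta|}\langle p-\zeta\rangle^{-1-l}\langle\eta\rangle^{l-|\beta|}
 \le C'\langle\zeta\rangle^{-\frac12}\langle\eta\rangle^{-\frac12-|\beta|}.
\]
Put $G_j=\Op(e_j)$ for $j\ge1$, and $G_0=\Op(e_0)+\sum_{j=1}^N\big(\Op(e_jp_j)-G_jQ_j\big)$. Linearity of $\Op$ gives the exact identity
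\begin{equation}\label{eq:partition}
 \Id=G_0+\sum_{j=1}^NG_j(Q_j-\zeta_j).
\end{equation}
By the symbol estimate and \eqref{eq:product}, the operators $G_0,\ldots,G_N$ and all their $b$-derivatives have norm $O(\langle\zeta\rangle^{-1/2})$ from $H^s$ to $H^{s+1/2}$, for every $s$.

For moderate families $X,V$, with $X$ supported in $B_0$, write $\calI(X,V)=\int e^{-\rmi b\cdot\zeta}X_bV_b\,\der b$. Insert \eqref{eq:partition} between the two factors and use
\[
 e^{-\rmi b\cdot\zeta}(Q_j-\zeta_j)V
 =D_j(e^{-\rmi b\cdot\zeta}V)-e^{-\rmi b\cdot\zeta}Z_jV.
\]
Integrating by parts, on smooth data, we find
\begin{equation}\label{eq:parts}
 \calI(X,V)=\calI(XG_0,V)-\sum_{j=1}^N
 \Big(\calI\big(D_j(XG_j),V\big)+\calI(XG_j,Z_jV)\Big).
\end{equation}

Apply \eqref{eq:parts} $2k$ times, starting from $\calI(\varphi J_+,WR_-)$. The result is a finite linear combination of terms $\calI(X,Z_\bj(WR_-))$. In each of them $X$ is a derivative of $\varphi J_+$ of order at most $2k$, followed by $2k$ factors taken from the $G_j$ and their derivatives. Thus
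\[
 \|X_b\|_{H^{r+1/2}\to\calH^{r+k}}\le C\langle\zeta\rangle^{-k}\|\varphi\|_{C^{2k}}.
\]
The family $Z_\bj(WR_-)$ is uniformly bounded from $\calH^r$ to $H^{r+1/2}$, by Lemma~\ref{lem:noloss} and the rule $Z_j(VR)=(Z_jV)R+V(D_jR)$. This proves \eqref{eq:main} for $J_+WR_-$. By \eqref{eq:split}, $U^\sigma$ differs from this family by an element of $\Psi^{-\infty}$. For such an element \eqref{eq:main} holds for all $\zeta\in\R^N$, by ordinary integration by parts.
\end{proof}

For the lower bound we exhibit matrix elements of the evolution which, near $b_0$ and on the scale of one wavelength, are close to a plane wave in $b$.

\begin{proposition}\label{prop:lower}
Let $V$ be $U$ or $U^\sigma$, let $(b_0,\zeta_0)\in\Gamma_\sigma$ and $r,s\in\R$, and let $\chi\in C_0^\infty(B)$ equal one near $b_0$. There is no conic neighbourhood of $\zeta_0$ in which $\|V(\chi e^{-\rmi b\cdot\zeta})\|_{\calH^r\to\calH^s}$ decays rapidly.
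\end{proposition}

\begin{proof}
Suppose that it decays rapidly in an open cone $\Omega\subset\R^N\setminus0$ containing $\zeta_0$. Choose a Schwartz function $\psi$ on $\R^N$ such that $\check\psi(\zeta)=\int e^{\rmi z\cdot\zeta}\psi(z)\,\der z$ has compact support in $\Omega$ and $\check\psi(\zeta_0)=1$.

By Lemma~\ref{lem:ray} we can write $\zeta_0=q(b_0,x_0,\eta_0)$. Let $\varepsilon>0$. In a chart about $x_0$ choose a smooth section $a$ with $\|a\|_{L^2}=1$ such that $|q(b_0,x,\eta_0)-\zeta_0|\le\varepsilon$ on $\supp a$. For $\mu\ge1$ put
\[
 w_\mu=e^{\rmi\mu x\cdot\eta_0}a,\qquad f_\mu=W_{b_0}^{-1}w_\mu,\qquad
 F_\mu(b)=\chi(b)\,\langle w_\mu,R_{+,b_0}V_bJ_{-,b_0}f_\mu\rangle.
\]
By \eqref{eq:testing} and \eqref{eq:energy}, both $w_\mu$ and $f_\mu$ are $O(\mu^m)$ in $H^m$ for every real $m$. Since $V_b$ is locally uniformly bounded on $\calH^{-1/2}$, the functions $F_\mu\in C_0^\infty(\R^N)$ are uniformly bounded. Our supposition gives $|\widehat F_\mu(\zeta)|\le C_k\mu^{r-s}\langle\zeta\rangle^{-k}$ on $\Omega$ for every $k$. Hence, by Fourier inversion,
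\begin{equation}\label{eq:tozero}
 \int\psi(z)F_\mu(b_0+z/\mu)\,\der z
 =(2\pi)^{-N}\int e^{\rmi b_0\cdot\zeta}\,\check\psi(\zeta/\mu)\widehat F_\mu(\zeta)\,\der\zeta
 \longrightarrow0\qquad(\mu\to\infty).
\end{equation}

We now evaluate the left side in another way. Let $b=b_0+z/\mu$, with $z$ in a fixed ball and $\mu$ large. Replacing $R_{+,b_0}$ and $J_{-,b_0}$ by their values at $b$ changes $F_\mu(b)$ by $O(\mu^{-1})$. The smoothing remainder in \eqref{eq:split} also contributes $O(\mu^{-1})$, because $\|w_\mu\|_{H^{-1}}=O(\mu^{-1})$. For both choices of $V$ we conclude that
\[
 F_\mu(b)=\phi_\mu(z)+O(\mu^{-1}),\qquad
 \phi_\mu(z)=\langle w_\mu,W_bf_\mu\rangle,\qquad\phi_\mu(0)=1.
\]
Since $D_jW=Q_jW+Z_jW$,
\[
 (-\rmi\partial_{z_j}-\zeta_{0,j})\phi_\mu
 =\big\langle(\mu^{-1}Q_{j,b}^*-\zeta_{0,j})w_\mu,W_bf_\mu\big\rangle
 +\mu^{-1}\big\langle w_\mu,(Z_jW)_bf_\mu\big\rangle.
\]
The last term is $O(\mu^{-1})$ by Lemma~\ref{lem:noloss}. By \eqref{eq:testing} and the choice of $a$, the $L^2$ norm of $(\mu^{-1}Q_{j,b}^*-\zeta_{0,j})w_\mu$ is at most $\varepsilon+O(\mu^{-1})$. So the gradient of $e^{-\rmi z\cdot\zeta_0}\phi_\mu$ is bounded by $C_0\varepsilon+O(\mu^{-1})$. Here $C_0$ depends only on $N$ and on a bound for $W_bW_{b_0}^{-1}$ on $L^2$, and not on $\varepsilon$, $a$ or the ball. Integration from $0$ to $z$ gives
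\[
 \limsup_{\mu\to\infty}\big|F_\mu(b_0+z/\mu)-e^{\rmi z\cdot\zeta_0}\big|\le C_0\varepsilon|z|
 \qquad\text{for every }z\in\R^N.
\]
As the $F_\mu$ are uniformly bounded, \eqref{eq:tozero} and Fatou's lemma imply
\[
 1=\lim_{\mu\to\infty}\Big|\int\psi(z)\big(F_\mu(b_0+z/\mu)-e^{\rmi z\cdot\zeta_0}\big)\,\der z\Big|
 \le C_0\varepsilon\int|z|\,|\psi(z)|\,\der z.
\]
The function $\psi$ was chosen before $\varepsilon$, so this is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the projections, and $U\equiv U^\rpos+U^\rneg$, are part of Proposition~\ref{prop:split}. In particular \eqref{eq:main} holds for $U$ whenever it holds for both $U^\sigma$.

By Assumption~\ref{ass:A}, Proposition~\ref{prop:upper} applies with $\Omega=\{0\}$ to every compact $B_0\subset B$. It shows that $U^\sigma$ and $U$ are distributions with values in $\calL(\calH^r,\calH^s)$ for all $r,s$. By the Sobolev embedding theorem, each $C^l$ norm of a kernel is controlled by the operator norm from $\calH^{-m}$ to $\calH^m$ for some $m$. This gives the statement about $K_U$.

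Let $(b_0,\zeta_0)\notin\Gamma_\sigma$ with $\zeta_0\ne0$. The map $q/|q|$ is continuous on the product of $B$ with the compact cosphere bundle of $\Sigma$, and over $b_0$ it omits the value $\zeta_0/|\zeta_0|$. There are therefore a compact neighbourhood $B_0$ of $b_0$ and a closed conic neighbourhood $\Omega$ of $\zeta_0$ to which Proposition~\ref{prop:upper} applies. Consequently
\[
 \WF_{\calL(\calH^r,\calH^s)}(U^\sigma)\subset\Gamma_\sigma,\qquad
 \WF_{\calL(\calH^r,\calH^s)}(U)\subset\Gamma_\rpos\cup\Gamma_\rneg.
\]
Proposition~\ref{prop:lower}, applied to each sheet, gives the opposite inclusions.
\end{proof}

\appendix

\section{Construction of the half-wave splitting}\label{app:split}

We prove Proposition~\ref{prop:split}. Write
\[
 P_b=-\nu^2(D_t^2+T_1D_t+T_2),\qquad
 \nabla_{n_b}=\rmi\nu D_t+\nabla_{n'},
\]
where $T_j$ is a tangential differential operator of order at most $j$ and $n'=n_b-\nu\partial_t$ is tangent to $\Sigma$. By \eqref{eq:roots}, the principal symbols of $T_1$ and $T_2$ are $-(\lambda^\rpos+\lambda^\rneg)$ and $\lambda^\rpos\lambda^\rneg$. The second formula expresses $D_tv$ through the Cauchy data of $v$. Hence there is a matrix $\mathbf X$ of tangential differential operators such that, for every section $v$,
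\begin{equation}\label{eq:system}
 (D_t-\mathbf X)\begin{pmatrix}v\\\nabla_{n_b}v\end{pmatrix}
 =\begin{pmatrix}0\\-\rmi\nu^{-1}P_bv\end{pmatrix}.
\end{equation}

\subsection{The generators and their evolutions}

If $D_tv=\Lambda v$, then $P_bv=-\nu^2\calR(\Lambda)v$, where
\[
 \calR(\Lambda)=(D_t\Lambda)+\Lambda^2+T_1\Lambda+T_2.
\]
Take any classical $\Lambda\in\Psi^1$ with principal symbol $\lambda^\sigma\Id$. Then $\calR(\Lambda)\in\Psi^1$, and $2\Lambda+T_1$ is elliptic with principal symbol $\lambda^\sigma-\lambda^{\bar\sigma}$. Suppose that $\calR(\Lambda)\in\Psi^m$ with $m\le1$. For $X\in\Psi^{m-1}$,
\[
 \calR(\Lambda+X)-\calR(\Lambda)-(2\Lambda+T_1)X
 =(D_tX)+[X,\Lambda]+X^2\in\Psi^{m-1}.
\]
Solving $(2\Lambda+T_1)X\equiv-\calR(\Lambda)$ with a parametrix thus lowers the order of $\calR$ by one. An asymptotic sum of the successive corrections gives a classical $\Lambda^\sigma$ with $\calR(\Lambda^\sigma)\equiv0$.

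Let $Y$ be $U(t)$ or $W^\sigma(t)$. In both cases $D_tY=XY$ and $Y(t_-)=\Id$ for a pseudodifferential family $X$. By the energy estimates, $Y$ and $Y^{-1}$ are locally uniformly bounded from $H^s$ to $H^{s-1}$ for every $s$. The equation and Duhamel's formula
\[
 Y_{b'}(t)-Y_b(t)=\rmi Y_b(t)\int_{t_-}^tY_b^{-1}(X_{b'}-X_b)Y_{b'}\,\der t'
\]
show that $Y$ is norm continuous in $(b,t)$ at the cost of finitely many Sobolev derivatives. So is $Y^{-1}$, since $Y_1^{-1}-Y_2^{-1}=Y_1^{-1}(Y_2-Y_1)Y_2^{-1}$. Difference quotients then give, in the same sense,
\[
 \partial_tY=\rmi XY,\qquad
 \partial_{b_j}Y=\rmi Y\int_{t_-}^tY^{-1}(\partial_{b_j}X)Y\,\der t',\qquad
 \partial(Y^{-1})=-Y^{-1}(\partial Y)Y^{-1}.
\]
If $Y^{\pm1}$ are $C^k$ with a finite loss of derivatives, then so are the right sides. By induction $Y^{\pm1}$ are moderate, which proves part (1).

\subsection{The splitting}

Put $\calN^\sigma=\rmi\nu\Lambda^\sigma+\nabla_{n'}$. The difference $\calN^\sigma-\calN^{\bar\sigma}$ is elliptic of order one. Let $\calG^\sigma=-\calG^{\bar\sigma}$ be a classical parametrix for it, and define
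\[
 J^\sigma=\begin{pmatrix}\Id\\\calN^\sigma\end{pmatrix},\qquad
 R^\sigma=\calG^\sigma\,(-\calN^{\bar\sigma},\ \Id).
\]
Let $J^\sigma_\pm$ and $R^\sigma_\pm$ be their values at $t_\pm$. They have the stated mapping properties. We have $R^\sigma+R^{\bar\sigma}\equiv(\Id,0)$, and hence
\[
 \calN^\sigma R^\sigma+\calN^{\bar\sigma}R^{\bar\sigma}
 \equiv(\calN^\sigma-\calN^{\bar\sigma})R^\sigma+(\calN^{\bar\sigma},0)\equiv(0,\Id).
\]
This proves the last of the following relations, and the first two are immediate:
\begin{equation}\label{eq:algebra}
 R^\sigma J^\sigma\equiv\Id,\qquad R^\sigma J^{\bar\sigma}=0,\qquad
 J^\rpos R^\rpos+J^\rneg R^\rneg\equiv\Id.
\end{equation}

The section $v=W^\sigma f$ has Cauchy data $J^\sigma W^\sigma f$, and $P_bv=-\nu^2\calR(\Lambda^\sigma)W^\sigma f$. Since $\Psi^{-\infty}$ is an ideal, \eqref{eq:system} gives $D_t\big(U(t)^{-1}J^\sigma W^\sigma\big)\equiv0$. Integrating from $t_-$, we obtain
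\begin{equation}\label{eq:intertwine}
 U(t)J^\sigma_-\equiv J^\sigma(t)W^\sigma(t).
\end{equation}
Parts (2) and (3) follow from \eqref{eq:algebra} and \eqref{eq:intertwine} once we know that the $J_-^\sigma R_-^\sigma$ are microlocal Cauchy projections, and the only ones modulo $\Psi^{-\infty}$.

\subsection{The Cauchy projections}

Fix $b$ and a distributional Cauchy datum $f$. By \eqref{eq:intertwine}, the solution $u$ with initial data $J_-^\sigma R_-^\sigma f$ differs by a smooth section from $v=W^\sigma R_-^\sigma f$. Its wavefront set consists of null covectors, by elliptic regularity, and we must exclude the sheet $\bar\sigma$.

We use the following part of the calculus \cite[Theorem 18.1.35]{H3}. If the symbol of a pseudodifferential operator $\Theta$ in $(t,x)$ vanishes, for large frequencies, in a conic neighbourhood of $\{\eta=0\}$, then its product with a tangential pseudodifferential operator is pseudodifferential in $(t,x)$, and the principal symbols multiply. A covector $\xi$ in the sheet $\bar\sigma$ over the open slab has $\eta\ne0$, so we can choose such a $\Theta$ elliptic at $\xi$. The operator $\Theta(D_t-\Lambda^\sigma)$ annihilates $v$, and it is elliptic at $\xi$ because $\lambda^{\bar\sigma}\ne\lambda^\sigma$. Hence $\xi\notin\WF(v)=\WF(u)$. Together with \eqref{eq:algebra}, this shows that the $J_-^\sigma R_-^\sigma$ are microlocal Cauchy projections.

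Finally, let $\Pi^\rpos,\Pi^\rneg$ be any microlocal Cauchy projections, and put
\[
 \Delta=\Pi^\rpos-J_-^\rpos R_-^\rpos\equiv J_-^\rneg R_-^\rneg-\Pi^\rneg.
\]
For each $b$ and $f$, the solution with initial data $\Delta_bf$ has its wavefront set in both sheets, and so it is smooth in the open slab. Evolving back from an intermediate time shows that $\Delta_bf$ is smooth. Thus each $\Delta_b$ is a smoothing operator, and every homogeneous term of the symbol of the classical family $\Delta$ vanishes for all $b$. Therefore $\Delta\equiv0$, and Proposition~\ref{prop:split} is proved.\qed

\section*{Use of AI tools}

The proof and the text of this paper were produced by an AI system (Claude). Theorem~\ref{thm:main} is due to A.~Strohmaier.

\end{document}
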